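\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\E}{{\mathbb E}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\poi}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Stable Poisson graphs: a subcritical phase in every dimension, and an exact solution for degree two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Give the points of a Poisson process in $\RR^d$ independent numbers of stubs, distributed as $D$, and pair the stubs by the stable multi-matching. We prove that all components are finite, in any dimension, whenever $j\,\PP(D>j)\le\varepsilon(d)\,\PP(D=j)$ for all $j$. This gives subcritical degree laws that allow branching, and a non-trivial phase transition for shifted Poisson degrees in every $d\ge2$. For constant degree two on the line we obtain closed equations for the law of the edge lengths. We deduce that percolation is equivalent to finite mean edge length, to an edge-length tail $\exp(-\Theta(t^{\log2/\log3}))$, and to an explicit deterministic inequality. We do not verify that inequality, so percolation for degree two remains a conjecture.
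\end{abstract}

\section{Introduction}

Let $\poi$ be a Poisson process of unit intensity in $\RR^d$. Each point $x$ carries $D_x$ stubs, where the $D_x$ are independent copies of a positive integer-valued random variable $D$. The {\bf stable multi-matching} of Deijfen, H\"aggstr\"om and Holroyd \cite{DHH} is the a.s.\ unique simple graph $G$ with these degrees in which no two non-adjacent vertices both have an edge longer than the distance between them. We write $M_x$ for the length of the longest edge at $x$, $\PP^*$ and $\E^*$ for the Palm law and expectation, and $M=M_0$. We say that $G$ {\bf percolates} if it has an infinite component. This event has probability $0$ or $1$.

It is shown in \cite{DHH} that $G$ percolates when $d\ge2$ and the degrees are large, and does not when $D\le2$ and $\PP(D=1)>0$. The second proof relies on the components being paths or cycles. The authors ask whether the conclusion survives a few vertices of degree $3$, whether enough vertices of degree $1$ prevent percolation, and what happens when $D\equiv2$.

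Our first result concerns the first two questions. As far as we know, no law charging an integer larger than $2$ was previously known to be subcritical in any dimension $d\ge2$.

\begin{theorem}\label{th:sub}
For each $d\ge1$ there is an $\varepsilon=\varepsilon(d)>0$ such that, if
\begin{equation}\label{eq:hyp}
j\,\PP(D>j)\le\varepsilon\,\PP(D=j)\qquad\text{for all }j\ge1,
\end{equation}
then a.s.\ every component of the stable multi-matching is finite.
\end{theorem}

\noindent Thus a small proportion of degree $3$ can be added to any law on $\{1,2\}$ that gives degree $2$ a small positive mass. Unbounded degrees are also covered. If $D-1$ is Poisson with mean $\lambda<1$, then \eqref{eq:hyp} holds with $\varepsilon=\lambda/(1-\lambda)$. For large $\lambda$ and $d\ge2$ the graph percolates by \cite[Remark 4.1]{DHH}, so this family has both phases in every dimension $d\ge2$.

We turn to the case $d=1$, $D\equiv2$. The graph $G$ is built by adding the shortest available edges first. The same rule can be run on a finite set or a half-line, where some stubs may stay free (see Section \ref{sect:time}). For $x>0$ let
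\[
\omega_x=\{0,x\}\cup(\poi\cap(0,x)).
\]
Let $a(x)$ be the probability that, in the graph of $\omega_x$, the edge $(0,x)$ is present and forms a component by itself. Let $b(x)$ be the probability that it is present and lies on a cycle. Below, $*$ denotes convolution.

\begin{theorem}\label{th:solve}
Let $d=1$ and $D\equiv2$.
\begin{itemize}
\item[(a)] We have $a(x)=\lim_{t\uparrow x}g_t(x)$ and $b(x)=\lim_{t\uparrow x}f_t(x)$, where the functions $g_t,f_t:(0,\infty)\to[0,1]$ satisfy
\begin{align}
g_t(x)&=\one[x>t]\Big(e^{-x}+\int_0^tb(r)\,(g_r*g_r)(x-r)\,dr\Big),\label{eq:g}\\
f_t(x)&=\one[x\le t]\,a(x)+\one[x>t]\int_0^ta(r)\,(2f_r+f_r*f_r)(x-r)\,dr.\label{eq:f}
\end{align}
\item[(b)] Let $u,v$ solve
\begin{equation}\label{eq:uv}
u'=-av,\qquad v'=-bu,\qquad u(0)=v(0)=1.
\end{equation}
Then $\PP^*(M>t)=u(t)\,(2v(t)-u(t))$, and both edges at the origin are longer than $t$ with $\PP^*$-probability $u(t)^2$.
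\end{itemize}
\end{theorem}

\noindent The equations in (a) yield the power series of $e^xa(x)$ and $e^xb(x)$ term by term. The coefficient of $x^k$ is a rational number in $[0,1/k!]$, and the series begin
\[
e^xa(x)=1+\frac{x^3}{54}+\frac{x^4}{1296}+\cdots,\qquad
e^xb(x)=x+\frac{x^2}{4}+\frac{19x^3}{432}+\cdots.
\]

The best previous bound on the edge lengths is $\PP^*(M>t)\le c/t$, from \cite{DHP}. The solution shows that percolation forces a far smaller tail, and identifies it. Put $\alpha=\log2/\log3$.

\begin{theorem}\label{th:equiv}
Let $d=1$ and $D\equiv2$. The following are equivalent.
\begin{itemize}
\item[(i)] $G$ percolates.
\item[(ii)] $\E^*M<\infty$.
\item[(iii)] $v(\infty):=\lim_{t\to\infty}v(t)>0$.
\item[(iv)] For some $t>0$,
\begin{equation}\label{eq:crit}
1-\int_0^tr\,\big(a(r)v(r)^2-b(r)u(r)^2\big)\,dr\le\frac{v(t)^2}{9}.
\end{equation}
\item[(v)] There are $c,C>0$ such that $e^{-Ct^\alpha}\le\PP^*(M>t)\le e^{-ct^\alpha}$ for all large $t$.
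\end{itemize}
\end{theorem}

\noindent This falls short of proving that $G$ percolates, which is strongly supported by the simulations in \cite{DHP}. If it does, then \eqref{eq:crit} is strict for all large $t$, and can be certified by a finite deterministic computation with the series above. We have not carried out that computation.

Section \ref{sect:back} reviews earlier work and sets up the growth of $G$ in time. Theorem \ref{th:sub} is proved in Section \ref{sect:sub}. Independently of this, Theorems \ref{th:solve} and \ref{th:equiv} are proved in Sections \ref{sect:solve} and \ref{sect:equiv}. Section \ref{sect:open} lists what remains open.

\section{Background and preliminaries}\label{sect:back}

\subsection{Stable Poisson graphs}

Some condition beyond a large proportion of degree $1$ is needed in Theorem \ref{th:sub}. There are percolating laws with $\PP(D=1)$ arbitrarily close to $1$, by \cite[Remark 4.1]{DHH} for $d\ge2$, and by Bj\"orklund, Falgas-Ravry and Holmgren \cite{BFH} for $d=1$. Our proof uses a quantitative form of the degree-lowering idea in \cite[Section 5]{DHH}. The multiscale step is in the spirit of Gou\'er\'e \cite{Go}, and is organized by counting embedded binary trees as in Sznitman \cite{Sz}.

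The case $d=1$, $D\equiv2$ was studied by Deijfen, Holroyd and Peres \cite{DHP}. They showed that percolation follows if a certain event on a bounded interval has probability above $0.968$, and tested this by Monte Carlo on an interval of length $13000$. We use two of their results for this case.
\begin{itemize}
\item[(A)] If $\E^*M<\infty$ then $G$ percolates \cite[Theorem 1.3(i) and Lemma 1.4]{DHP}.
\item[(B)] If $G$ percolates, then the infinite component is a path visiting its vertices in increasing order, and no edge passes over any of its vertices. Moreover, for each fixed $y\in\RR$, a.s.\ only finitely many vertices $x$ have $M_x>|x-y|$ \cite[Theorem 1.3(ii) and its proof]{DHP}.
\end{itemize}

\subsection{Interval coalescence}

Repeatedly merging the shortest interval of a renewal process with its two neighbours preserves the renewal property. This underlies the soluble coarsening model of Bray, Derrida and Godr\`eche \cite{BDG} and the hierarchical coalescence processes of \cite{FMRT}. A two-colour version, proposed by Holroyd, was studied by Balister, Bollob\'as, Lee and Narayanan \cite{BBLN}, who also report work of Eccles and Holroyd on the symmetric case. Section \ref{sect:solve} shows that the stable 2-matching is a two-colour process of this kind, with one change: isolated vertices and single edges are never removed, however short they are.

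\subsection{Growing the graph in time}\label{sect:time}

Let $\omega$ be a locally finite set with stub numbers $(D_x)$. Assume that its interpoint distances are distinct and that it has no descending chain, meaning no infinite sequence of points with strictly decreasing step lengths. The Poisson process has these properties a.s.\ \cite{HM}. Define a graph by the rule
\begin{equation}\label{eq:rule}
\begin{array}{l}
\text{$x$ and $y$ are adjacent if and only if $x$ has fewer than $D_x$ edges, and}\\
\text{$y$ has fewer than $D_y$ edges, that are shorter than $|x-y|$.}
\end{array}
\end{equation}
The rule for a pair refers only to shorter pairs sharing a vertex with it. An infinite regress would contain a descending chain, so exactly one graph satisfies \eqref{eq:rule}. For $\omega=\poi$ it is $G$.

Let $G_t=G_t(\omega)$ consist of the edges of length at most $t$. It is the only graph without longer edges that satisfies \eqref{eq:rule} for all pairs at distance at most $t$. Write $\deg_tx$ for the degree of $x$ in $G_t$. We say that $x$ has $D_x-\deg_tx$ {\bf free stubs} at time $t$, and is {\bf live} if it has at least one. Two facts follow from \eqref{eq:rule}.
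\begin{itemize}
\item[(P1)] Two vertices that are live at time $t$ and at distance at most $t$ are adjacent in $G_t$.
\item[(P2)] Decreasing $D_z$ to any value at least $\max\{1,\deg_tz\}$ does not change $G_t$. We call this a {\bf lowering} of $z$ at time $t$.
\end{itemize}

\section{Non-percolation in the stable multi-matching}\label{sect:sub}

In this section we assume \eqref{eq:hyp} and prove Theorem \ref{th:sub}. We have no spatial independence for $G_t$ at distances of order $t$. In its place we use the fact that $G_t$ does not reveal which vertices still have free stubs.

Call a vertex {\bf crowded} at time $s$ if it is live, and either has at least two free stubs or has a live neighbour in $G_s$. Put $L=20$ and $s_k=L^k$ for $k\in\Z$. For each $k$, tile $\RR^d$ by a grid of cubes of diameter $s_k$, the cubes of {\bf level} $k$. Such a cube is {\bf crowded} if it contains a vertex that is crowded at time $s_k$. Its {\bf halo} is its closed $s_k$-neighbourhood. Whether it is crowded is determined by $G_{s_k}$ and the stub numbers in its halo.

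Cover $\RR^d$ by $\kappa=\kappa(d)$ cones, within each of which all angles are less than $\pi/3$. Put $\eta=(\kappa+1)\varepsilon$.

\begin{lemma}\label{le:switch}
Let $Q$ be a cube of level $k$. Let $A$ be an event that is preserved by every lowering, at time $s_k$, of a vertex in the halo of $Q$. Then
\[
\PP(A,\ Q\text{ is crowded})\le\eta\,\PP(A).
\]
\end{lemma}

\begin{proof}
Write $s=s_k$, condition on $\poi$, and order the vertices in $Q$. Suppose an event $E\subset\{D_z>j\}$ is mapped into an event $E'$ by resetting $D_z$ to $j$. By \eqref{eq:hyp} and the independence of the stub numbers,
\begin{equation}\label{eq:sw}
\PP(E)\le(\varepsilon/j)\,\PP(E').
\end{equation}
By (P1), if $Q$ is crowded then its first live vertex, which we call $X$, is crowded. There are two cases.

Suppose first that $X$ has at least two free stubs. For given $x$ and $j$, apply \eqref{eq:sw} with
\[
E'=A\cap\{X=x,\ \deg_sx=j-1\},\qquad E=E'\cap\{D_x>j\}.
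\]
This is allowed by (P2). The events $E'$ are disjoint, so this case has probability at most $\varepsilon\PP(A)$.

Suppose next that $X$ has a live neighbour in $G_s$. Let $Z$ be the set of those $G_s$-neighbours $z$ of $X$ that are adjacent in $G_s$ to every other $G_s$-neighbour $w$ of $X$ satisfying $|w-z|<|w-X|$. By \eqref{eq:rule}, every live neighbour belongs to $Z$. Lowering such a neighbour $z$ to $\deg_sz$ changes none of $G_s$, $X$ and $Z$. So by \eqref{eq:sw}, summed over $z$ and $j=\deg_sz$, this case has probability at most
\[
\E\Big[\one_A\sum_{z\in Z}\frac{\varepsilon}{\deg_sz}\Big],
\]
where $Z$ is empty if $Q$ has no live vertex. Take $z,w\in Z$ in the same cone with apex $X$, with $z$ the nearer to $X$. Then $|w-z|<|w-X|$, so $z$ and $w$ are adjacent. Hence, if a cone contains $r$ members of $Z$, each has degree at least $r$, counting its edge to $X$. Each cone therefore contributes at most $\varepsilon$ to the sum.
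\end{proof}

\begin{lemma}\label{le:prod}
Any $l$ cubes, of arbitrary levels and with disjoint halos, are all crowded with probability at most $\eta^l$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{le:switch} to a cube of highest level, with $A$ the event that the others are crowded, and use induction.
\end{proof}

An {\bf arm} of a vertex $w$ at time $s$ is a path in $G_s$ from $w$, possibly trivial, that ends either at a live vertex or at distance more than $2s$ from $w$. Let $V_k$ be the set of vertices $w$ that have two arms at time $s_k$, disjoint except at $w$. If both arms are trivial, we require $w$ to have two free stubs. Note that a path in $G$ which is cut just before its first edge longer than $s$ ends at a vertex that is live at time $s$.

\begin{lemma}\label{le:arms}
If $w\in V_k$, then one of the following holds.
\begin{itemize}
\item[(a)] Some vertex within distance $s_k/2$ of $w$ is crowded at time $s_k$.
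\item[(b)] We have $w\in V_{k-1}$, and there is $w'\in V_{k-1}$ with $s_k/2<|w'-w|\le3s_k/2$.
\end{itemize}
\end{lemma}

\begin{proof}
If both arms stay within distance $s_k/2$ of $w$, then they end at live vertices. These either coincide and have two free stubs, or are adjacent by (P1). This gives (a).

Otherwise, let $w'$ be the first vertex of one arm at distance more than $s_k/2$ from $w$. The distance is at most $3s_k/2$. The part of the arm leading back to $w$ ends more than $s_k/2>2s_{k-1}$ away from $w'$. The remaining part ends either at a vertex live at time $s_k$, or more than $s_k/2$ away from $w'$. Cut both parts before their first edge longer than $s_{k-1}$, if there is one. This gives two arms of $w'$ at time $s_{k-1}$. If both are trivial, they account for two different free stubs. So $w'\in V_{k-1}$. Cutting the two arms of $w$ in the same way shows that $w\in V_{k-1}$.
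\end{proof}

A {\bf tree} rooted at a cube of level $k$ is a finite rooted tree in which each node has $0$ or $2$ children, with the following data. Each node at depth $i$ is labelled by a cube of level $k-i$, and the cubes of its children lie within distance $2s_{k-i}$ of that cube. Each leaf at depth $i$ also has a {\bf marked} cube of level $k-i$, within distance $s_{k-i}$ of its label. The marked cubes have disjoint halos. The tree {\bf occurs} if all its marked cubes are crowded.

\begin{lemma}\label{le:tree}
If $w\in V_k$, then some tree rooted at the cube of $w$ occurs, and each of its marked cubes contains a crowded vertex within distance $3s_k$ of $w$. Moreover, $\varepsilon(d)$ can be chosen so that the following holds. For any cube and any $l\ge1$, the probability that some tree with at least $l$ leaves rooted at this cube occurs is at most $2^{1-l}$.
\end{lemma}

\begin{proof}
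Apply Lemma \ref{le:arms} repeatedly. In case (a) make a leaf and mark the cube of the crowded vertex. In case (b) give the node two children, corresponding to $w$ and $w'$.

The vertices of all nodes below a node of level $j$ lie within distance $\frac32s_j(1+L^{-1}+\cdots)<2s_j$ of its vertex. In particular only finitely many vertices are involved. At sufficiently low levels all their arms are trivial, so the construction stops. The halos of the marked cubes below a node of level $j-1$ lie within distance $4.5\,s_{j-1}<s_j/4$ of its vertex. The vertices of two siblings of level $j-1$ are more than $s_j/2$ apart, so the halos are disjoint.

There are at most $4^l$ shapes with $l$ leaves. Each label other than the root, and each marked cube, can be chosen in at most $N=N(d)$ ways. By Lemma \ref{le:prod}, some tree with exactly $l$ leaves occurs with probability at most $(4N^3\eta)^l$. Choose $\varepsilon$ so that $4N^3\eta\le1/2$.
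\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sub}]
Fix a large $n$, depending only on $d$. For $k\in\Z$ put
\[
s=s_k,\qquad s'=s_{k+n},\qquad S=s_{k+2n}.
\]
Write $B(r)$ for the ball of radius $r$ about the origin. Constants $c$ and $C$ depend only on $d$.

Consider trees whose root is a cube of level $k+n$ meeting $B(3S)$ and whose leaves all have level at most $k$. Let $A$ be the event that none of them occurs. Each such tree has at least $2^n$ leaves, so for large $n$
\[
\PP(A^c)\le CL^{nd}\,2^{1-2^n}\le\tfrac12.
\]
A lowering at time $s$ cannot create crowding at any time up to $s$, so it preserves $A$. Let $H$ be the event that $A$ holds and no cube of level $k$ meeting $B(4S)$ is crowded. Applying Lemma \ref{le:switch} to these cubes one at a time gives
\begin{equation}\label{eq:H}
\PP(H)\ge\tfrac12(1-\eta)^{CL^{2nd}}.
\end{equation}
This bound does not depend on $k$.

A vertex that is crowded at some time after $s$ is crowded at time $s$. Indeed, either it has a live neighbour along an edge of length at most $s$, or it has two free stubs at time $s$. So on $H$ no vertex of $B(4S)$ is crowded at any time from $s$ on. By Lemma \ref{le:tree} and the definition of $A$, it follows that $V_{k+n}\cap B(3S)=\emptyset$ on $H$.

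Assume that $H$ holds and that $w\in B(S)$ lies in an infinite component. Follow an infinite self-avoiding path from $w$. If it got farther than $2s'$ from $w$ using only edges of length at most $s'$, then its first vertex that far away would be in $V_{k+n}\cap B(3S)$. So the path uses an edge $(x,y)$ longer than $s'$, with $|x-w|\le2s'$. Now $y\in V_{k+n}$: one arm is trivial, since $y$ is live at time $s'$, and the other follows the path onwards. Hence $y\notin B(3S)$, so $|x-y|>S$ and $x$ is live at time $S$.

The vertices of $B(2S)$ that are live at time $S$ are not crowded. By (P1) they are more than $S$ apart, so there are at most $5^d$ of them. Thus, on $H$, the infinite components meet $B(S)$ only within $5^d$ balls of radius $2s'$. These balls meet at most $C$ cubes of level $k+n$, whereas $B(S)$ contains at least $cL^{nd}$ such cubes. For large $n$, therefore, $H$ implies that one of these cubes contains no vertex of an infinite component.

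If infinite components exist a.s., then a cube of level $k+n$ contains one of their vertices with probability tending to $1$ as $k\to\infty$. The number of cubes in question does not depend on $k$. So $\PP(H)\to0$, contradicting \eqref{eq:H}.
\end{proof}

\section{Solving the stable 2-matching}\label{sect:solve}

From now on $d=1$ and $D\equiv2$. The {\bf span} of a finite set is the distance between its extreme points. A finite set $\omega$ is a {\bf $t$-gap} if it has two distinct extreme points, these are isolated in $G_t(\omega)$, and no other vertex is live. By (P1) its span exceeds $t$. It is a {\bf $t$-block} if it is a single point, or if its extreme points are the only live vertices and are joined by a path. In a {\bf concatenation}, consecutive pieces share an extreme point.

\begin{lemma}\label{le:pieces}
Let $\omega$ be a finite set, the Poisson process, or a half-line of it. Suppose that any extreme points of $\omega$ are live at time $t$. Then the live vertices cut $\omega$ into an alternating sequence of $t$-blocks and $t$-gaps. Conversely, if $\omega$ is an alternating concatenation of $t$-blocks and $t$-gaps, then $G_t(\omega)$ is the union of the graphs of the pieces.
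\end{lemma}

\begin{proof}
No edge of $G_t$ passes over a live vertex. Indeed, by \eqref{eq:rule} that vertex would be adjacent to both endpoints, and so would not be live. In each unbounded direction there are a.s.\ infinitely many points whose two neighbouring spacings both exceed $t$. So all components are finite: they are cycles, isolated vertices, or paths with live ends.

A path stays between its ends and has no other live vertex between them. A cycle lies strictly between two consecutive live vertices. Hence the paths and isolated vertices delimit the blocks, and the stretches between them are the gaps. The restriction of $G_t$ to each piece satisfies \eqref{eq:rule}, so it is the graph of that piece.

For the converse we check \eqref{eq:rule} for the union. It holds for pairs in a common piece, because the extreme points of the pieces remain live. Consider any other pair $p,q$ at distance at most $t$. Different blocks are more than $t$ apart, so one of the two, say $p$, is interior to a gap. An extreme point $y$ of that gap lies between $p$ and $q$. Since $y$ is isolated in the gap, $p$ has two edges shorter than $|p-y|<|p-q|$. So \eqref{eq:rule} holds for this pair too.
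\end{proof}

Define
\[
g_t(x)=\PP(\omega_x\text{ is a $t$-gap}),\qquad f_t(x)=\PP(\omega_x\text{ is a $t$-block}).
\]
For the half-line $\{0\}\cup(\poi\cap(0,\infty))$, let $u(t)$ be the probability that the origin is isolated at time $t$, and $v(t)$ the probability that it is live. Note that $0<u\le v$.

We will repeatedly compute the probability that a configuration splits, at uniquely determined Poisson points, into pieces of given types. By the Mecke formula \cite{LP} and independence on disjoint intervals, this is the integral over the splitting points of the product of the probabilities for the pieces.

\begin{proof}[Proof of Theorem \ref{th:solve} (a)]
The edge $(0,x)$ is present in the graph of $\omega_x$ exactly when both extreme points are live just before time $x$. No other vertex is then live, so $\omega_x$ is a gap or a block at that time. In the first case the edge forms its own component, and in the second it closes a cycle. This identifies $a$ and $b$ with the stated limits.

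A $t$-gap without interior points contributes $e^{-x}$ to $g_t(x)$. Otherwise, let $(p,q)$ be its longest edge, of length $r\le t$. Just before time $r$ the live vertices are $p$, $q$ and the two isolated extreme points. By Lemma \ref{le:pieces}, the set then consists of a gap, a block of span $r$, and another gap. Conversely, in any such concatenation the block closes into a cycle at time $r$. Nothing further happens until the time reaches the total span. This gives \eqref{eq:g}.

Likewise, just before its longest edge appears at time $r$, a $t$-block with at least two points consists of a block, a gap of span $r$, and another block. Conversely, such a concatenation becomes a block at time $r$. If both parts are single points, the result is a single edge and remains a block for ever. This gives the first term of \eqref{eq:f}. Otherwise it remains a block until the time reaches its span. This gives the second term, in which $2f_r$ accounts for exactly one part being a single point.
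\end{proof}

The same decompositions hold with the number of points prescribed, which yields the recursion for the power series. With $k$ interior points, the conditional probabilities defining $a$ and $b$ are normalized volumes of finite unions of rational polytopes. So the coefficients are rational, as claimed in the introduction.

\begin{proof}[Proof of Theorem \ref{th:solve} (b)]
Consider the half-line. An edge cannot pass over a live vertex, so each new edge at the origin goes to the next live vertex.

By Lemma \ref{le:pieces}, the first edge goes to a point $r$ exactly when, just before time $r$, the set $\omega_r$ is a gap and $r$ is live in the half-line starting at $r$. The second edge goes to $r$ exactly when $\omega_r$ is then a block and $r$ is isolated in that half-line. Hence
\[
1-u(t)=\int_0^ta(r)v(r)\,dr,\qquad1-v(t)=\int_0^tb(r)u(r)\,dr,
\]
which is \eqref{eq:uv}.

On the whole line, a vertex is the left end of a $t$-block exactly when it is isolated in its left half-line and live in its right half-line. Under $\PP^*$ the origin therefore has this property with probability $uv$. The same holds for right ends. It is both, that is, isolated, with probability $u^2$. So it is live with probability $2uv-u^2$.
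\end{proof}

We record two more identities. Put
\[
\sigma(t)=\int g_t(x)\,dx,\qquad m(t)=\int x\,g_t(x)\,dx.
\]
The origin of the half-line is isolated exactly when a gap is followed by a half-line with a live endpoint. Hence $u=\sigma v$, and
\begin{equation}\label{eq:tail}
\sigma(t)v(t)^2\le\PP^*(M>t)\le2\sigma(t).
\end{equation}

On the line, $t$-gaps of span $x$ have intensity $v(t)^2g_t(x)\,dx$, so they cover a fraction $v(t)^2m(t)$ of $\RR$. This fraction starts at $1$. Edges of length $r$ that span a gap have intensity $a(r)v(r)^2\,dr$, and each removes length $r$ from the gaps. Edges of length $r$ that close a cycle have intensity $b(r)u(r)^2\,dr$, and each adds length $r$. Therefore
\begin{equation}\label{eq:frac}
v(t)^2m(t)=1-\int_0^tr\,\big(a(r)v(r)^2-b(r)u(r)^2\big)\,dr\ \in\ [0,1].
\end{equation}
In particular, \eqref{eq:crit} says that $m(t)\le1/9$.

\section{Percolation and edge lengths for degree two}\label{sect:equiv}

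We prove Theorem \ref{th:equiv} by showing that (i)$\Rightarrow$(iii)$\Rightarrow$(iv)$\Rightarrow$(ii), and that (i) and (iii) together imply (v). This suffices, since (v)$\Rightarrow$(ii) is trivial and (ii)$\Rightarrow$(i) is (A).

Equation \eqref{eq:g} shows that $g_t(x)\le a(x)$, with equality for $t<x\le3t$. A $t$-gap has no interior point whose two neighbouring spacings both exceed $t$. So $g_t(x)$ decays exponentially in $x$, uniformly for bounded $t$. For any weight $\varphi$ of subexponential growth, \eqref{eq:g} then gives
\begin{equation}\label{eq:weight}
\frac{d}{dt}\int\varphi\,g_t=-a(t)\varphi(t)+b(t)\iint\varphi(x+y+t)\,g_t(x)g_t(y)\,dx\,dy
\end{equation}
for almost every $t$. Recall also that $b\le1$ and $t\sigma(t)\le m(t)$.

Call a vertex $y$ {\bf clear} if it lies on the infinite path and $M_x<|x-y|$ for every vertex $x\ne y$ other than its two neighbours.

\begin{lemma}\label{le:clear}
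If $G$ percolates, then $v(\infty)>0$, and there is an $h>0$ such that $\int_x^{x+h}b(r)\,dr\ge1/h$ for all $x\ge h$.
\end{lemma}

\begin{proof}
We first show that clear vertices have positive intensity. Give the origin of the half-line a single stub. For $\delta>0$, call the half-line {\bf good} if:
\begin{itemize}
\item all stubs are matched and the origin is in an infinite component;
\item there is no point in $(0,2\delta]$;
\item $M_x<x+1/\delta$ for every vertex $x$.
\end{itemize}
Restrict $G$ to the right of a vertex on the infinite path. The restriction satisfies \eqref{eq:rule}. By (B), applied to all rational $y$, it is good for some $\delta$. So for some fixed $\delta$ the half-line is good with positive probability.

Take an integer $J>\delta^{-2}+1$. With positive $\PP^*$-probability, the first $J$ spacings on each side of the origin lie in $(\delta,3\delta/2)$, and are followed by a good half-line on the right and a reflected good half-line on the left. Join consecutive points across these $2J$ spacings, and keep the graphs of the two half-lines.

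The resulting graph satisfies \eqref{eq:rule}, for three reasons. Each inner point of the central row has two edges shorter than $3\delta/2$ and no other vertex within distance $2\delta$. The new edge at the end of each half-line is shorter than the old one. Finally, every vertex $x$ of either half-line has $M_x<|x|$. So this graph is $G$, and the origin is clear.

If $y$ is clear, then the restriction of $G$ to $[y,\infty)$ satisfies \eqref{eq:rule} with two stubs at $y$, one of which stays free for ever. Hence $v(\infty)>0$. Similarly, if $y<z$ are clear and not adjacent, then the points in $[y,z]$ form a block just before time $z-y$.

By ergodicity, choose $h$ so that an interval of length $h/2$ contains a clear vertex with probability at least $5/6$. Let $x\ge h$. With probability at least $1/2$, there are clear vertices in each of $(0,h/2)$, $(h/2,h)$ and $(x+h/2,x+h)$. The first and last of these delimit a block. By the Mecke formula, the expected number of such pairs is at most $\frac h2\int_x^{x+h}b$.
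\end{proof}

\begin{proof}[Proof of (iii)$\Rightarrow$(iv)]
By \eqref{eq:frac} we have $t\,uv=t\sigma v^2\le mv^2\le1$. Hence $t\,bu^2\le bu/v=-v'/v$. Using \eqref{eq:frac} again,
\begin{equation}\label{eq:first}
v(\infty)^2\int_0^\infty x\,a(x)\,dx\le1-\log v(\infty)<\infty.
\end{equation}
So $m(t)\le\int_t^\infty x\,a(x)\,dx\to0$.
\end{proof}

\begin{proof}[Proof of (iv)$\Rightarrow$(ii)]
Taking $\varphi(x)=1$ and $\varphi(x)=x$ in \eqref{eq:weight} gives
\[
\sigma'=b\sigma^2-a,\qquad m'=-ta+b\,(t\sigma^2+2\sigma m).
\]
Therefore
\[
m'\le3\sigma m,\qquad(m-t\sigma)'\le-\sigma(1-2m).
\]
Suppose $m(t_0)\le1/9$, and consider any $t\ge t_0$ such that $m\le1/4$ on $[t_0,t]$. Since $m-t\sigma\ge0$, the second inequality gives $\int_{t_0}^t\sigma\le2/9$. The first then gives $m(t)\le e^{2/3}/9<1/4$. By continuity, these bounds hold for all $t\ge t_0$. So $\sigma$ is integrable, and $\E^*M<\infty$ by \eqref{eq:tail}.
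\end{proof}

\begin{proof}[Proof of the upper bound in (v)]
Fix a small $\delta>0$. By \eqref{eq:first}, choose $t_1$ with $\int_{t_1}^\infty x\,a(x)\,dx\le\delta$. Then $t\sigma(t)\le m(t)\le\delta$ for $t\ge t_1$, and $\int_{t_1}^\infty\sigma\le\delta$.

We first bound an exponential moment at one large time $T$. For $R>0$ put
\[
\Delta(t)=T\int_0^R(e^{x/T}-1)\,g_t(x)\,dx.
\]
If $T$ is large, then $\Delta(t_1)\le2\delta$ for every $R$. For $t_1\le t\le T$, \eqref{eq:weight} gives
\[
\Delta'\le2t\sigma^2+6\sigma\Delta+3\Delta^2/T.
\]
As long as $\Delta\le3\delta$, the right side integrates to at most $47\delta^2<\delta$. So $\Delta(T)\le3\delta$. Letting $R\to\infty$, we get
\begin{equation}\label{eq:expmom}
T\int e^{x/T}g_T(x)\,dx\le4\delta.
\end{equation}

The exponent $\alpha$ enters through the inequality
\begin{equation}\label{eq:cantor}
(x+y+t)^\alpha\le x^\alpha+y^\alpha\qquad(x,y\ge t).
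\end{equation}
It is an equality at $x=y=t$, and the right side minus the left increases in $x$ and in $y$. For $t\ge T$ define
\[
\lambda(t)=\Big(4-\frac2\alpha\Big)T^{-\alpha}+\frac2\alpha\,t^{-\alpha},\qquad
Y(t)=\int e^{\lambda(t)x^\alpha}g_t(x)\,dx.
\]
Note that $c:=(4-2/\alpha)T^{-\alpha}>0$. Since $4z^\alpha-z$ is bounded above for $z\ge0$, \eqref{eq:expmom} gives $TY(T)<1$ if $\delta$ was chosen small enough.

Now $\lambda'(t)x^\alpha\le-2/t$ for $x\ge t$. So \eqref{eq:weight} and \eqref{eq:cantor} give $Y'\le Y^2-2Y/t$, that is,
\[
(tY)'\le Y\,(tY-1).
\]
Hence $tY(t)<1$ for all $t\ge T$. Thus $\sigma(t)\le t^{-1}e^{-ct^\alpha}$, and \eqref{eq:tail} completes the proof.
\end{proof}

\begin{proof}[Proof of the lower bound in (v)]
Take $h$ from Lemma \ref{le:clear}. Define intervals $I_k=[\ell_k,\ell_k+w_k]$ by
\[
\ell_0=3h,\qquad w_0=h,\qquad\ell_{k+1}=3\ell_k-h,\qquad w_{k+1}=2w_k+h.
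\]
By induction, $w_k\le\ell_k$ and $\ell_k\ge\max\{3h,3^kh\}$. Put $q_k=h^{-1}\int_{I_k}a$. Then $q_0>0$, because $a(x)\ge e^{-x}$.

Let $r\in[\ell_k-h,\ell_k)$ and $x,y\in I_k$. Then $r<x,y\le3r$, so $g_r(x)=a(x)$ and $g_r(y)=a(y)$. Also $x+y+r\in I_{k+1}$. By \eqref{eq:g} and Lemma \ref{le:clear},
\[
\int_{I_{k+1}}a\ \ge\ \Big(\int_{\ell_k-h}^{\ell_k}b\Big)\Big(\int_{I_k}a\Big)^2\ \ge\ \frac1h\Big(\int_{I_k}a\Big)^2 .
\]
So $q_{k+1}\ge q_k^2$, and $q_k\ge q_0^{2^k}$.

Given $t\ge h$, take the least $k$ with $3^kh\ge t$. Then $2^k\le2(t/h)^\alpha$. By \eqref{eq:uv} we have $u(t)\ge v(\infty)\int_t^\infty a$, and therefore
\[
\PP^*(M>t)\ge u(t)v(t)\ge v(\infty)^2\,h\,q_0^{2^k}\ge e^{-Ct^\alpha}
\]
for a suitable $C$ and all large $t$.
\end{proof}

\section{Open problems}\label{sect:open}

\paragraph{Degree two.} To prove percolation for $D\equiv2$ on the line, it remains to verify \eqref{eq:crit} for one value of $t$. It would be preferable to derive it from a structural property of \eqref{eq:g}--\eqref{eq:uv}. Nothing in this paper applies to $D\equiv2$ in higher dimensions.

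\paragraph{The extent of the subcritical phase.} Can a small proportion of degree $3$ be added to \emph{every} law on $\{1,2\}$ with $\PP(D=1)>0$, in every dimension? Theorem \ref{th:sub} gives this only when $\PP(D=2)$ is positive and small. One route would be to prove Lemma \ref{le:switch} at large times with a constant tending to zero.

The factor $j$ in \eqref{eq:hyp} is used only to handle large cliques. Can it be dropped, so that geometric degrees with a small parameter are covered?

\end{document}
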